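\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bF}{\mathbb{F}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\RHom}{\operatorname{\mathbf{R}Hom}}

\title{Exceptional sheaves on $\bF_2$ \\ via restriction to rational curves}
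\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the theorem of Okawa and Uehara on exceptional
sheaves with torsion on the Hirzebruch surface $\bF_2$, by computing their
derived restrictions to smooth rational curves.
\end{abstract}

\tableofcontents

\section{Introduction}

Fix an algebraically closed field $k$, and for a smooth projective variety $X$
over $k$ write $D(X)$ for the bounded derived category of coherent sheaves.
One calls $\cE\in D(X)$ \emph{exceptional} when $\Hom(\cE,\cE)=k$ and
$\Hom(\cE,\cE[i])=0$ for all $i\neq 0$.
By the work of Kuleshov and Orlov \cite{KO}, the only such objects on a del
Pezzo surface are, up to shift, exceptional vector bundles and line bundles on
$(-1)$-curves.

On the Hirzebruch surface $\bF_2$ an exceptional sheaf of positive rank may
have torsion. The cause is the $(-2)$-curve $C\subset\bF_2$, whose line bundles
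give rise to the following autoequivalences.

\begin{definition}[\cite{ST}]\label{df:twist}
An object $\alpha\in D(X)$ is \emph{spherical} if
$\alpha\otimes\omega_X\cong\alpha$ and
$\RHom(\alpha,\alpha)\cong k\oplus k[-\dim X]$.
Attached to such an object is an autoequivalence $T_\alpha$ of $D(X)$, the
\emph{twist functor} (see also \cite[Proposition 8.6]{Huy}).
The values of $T_\alpha$ and of its quasi-inverse $T'_\alpha$ at
$\beta\in D(X)$ fit into exact triangles
\begin{gather}
\RHom(\alpha,\beta)\otimes\alpha
\xrightarrow{\ \mathrm{ev}\ }\beta\longrightarrow T_\alpha\beta,
\label{eq:twist}\\
T'_\alpha\beta\longrightarrow\beta
\xrightarrow{\ \mathrm{coev}\ }\RHom(\beta,\alpha)^\vee\otimes\alpha.
\label{eq:inverse_twist}
\end{gather}
\end{definition}

The sheaves $\cO_C(a)$ are spherical objects of $D(\bF_2)$.
Okawa and Uehara proved that a single twist along one of them removes all the
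torsion of an exceptional sheaf. This paper gives a new proof of their
result, in arbitrary characteristic.

\begin{theorem}[{$=$\cite[Theorem 1.4]{OU}}]\label{th:main}
Suppose that $\cE$ is an exceptional sheaf on $\bF_2$ whose torsion subsheaf
$\cT^-$ is nonzero. Put $\cT^+=\cE|_C$, and define $\cF^-$ and $\cF^+$ by the
natural exact sequences
\begin{gather}
0\to\cT^-\to\cE\to\cF^-\to 0,\label{eq:minus}\\
0\to\cF^+\to\cE\to\cT^+\to 0.\label{eq:plus}
\end{gather}
\begin{enumerate}
\item[(1)] For some integer $a$, both of the following are true.
\begin{itemize}
\item For $(\alpha,\beta)=(\cO_C(a),\cE)$, the triangle \eqref{eq:twist} is a
short exact sequence of sheaves
\[
0\to\Hom(\cO_C(a),\cE)\otimes\cO_C(a)\to\cE\to T_{\cO_C(a)}\cE\to 0
\]
isomorphic to \eqref{eq:minus}.
\item For $(\alpha,\beta)=(\cO_C(a+1),\cE)$, the triangle
\eqref{eq:inverse_twist} is a short exact sequence of sheaves
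\[
0\to T'_{\cO_C(a+1)}\cE\to\cE\to
\Hom(\cE,\cO_C(a+1))^\vee\otimes\cO_C(a+1)\to 0
\]
isomorphic to \eqref{eq:plus}.
\end{itemize}
\item[(2)] Both $\cF^-$ and $\cF^+$ are exceptional vector bundles, and
$\cF^-\cong\cF^+\otimes\cO(C)$.
\end{enumerate}
\end{theorem}

The proof in \cite[Section 2]{OU} starts from \eqref{eq:minus} and tabulates
the $\Ext$ groups among its three terms. It then uses Mukai's lemma and
Kuleshov's theory of rigid sheaves and $(-K)$-stability \cite{Kul} to show that
$\cF^-$ is an exceptional bundle. A chain of dimension estimates shows that the
Harder--Narasimhan filtration of $\cT^-$, a sheaf on a thickening of $C$, has
only one step. Finally \eqref{eq:plus} is handled with a relation between
twist functors from \cite{IU}.

Since then Ishii, Okawa and Uehara \cite[Section 3]{IOU} have shown that every
exceptional object of $D(\bF_2)$ is carried to a shifted vector bundle by a
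product of twists. Their argument is much longer, and includes a delicate study
of the schematic support of the torsion. Cao and Jiang \cite{CJ} have treated
torsion exceptional sheaves on certain other weak del Pezzo surfaces, again with
Mukai's lemma and filtrations. Here we are concerned only with
Theorem \ref{th:main}.

Our proof uses none of these results. It rests on the observation that the
derived restriction of $\cE$ to $C$ has no self-extensions of positive degree.
This restriction splits as $\cA[1]\oplus\cE|_C$ for a sheaf $\cA$, so
$\RHom_C(\cA,\cE|_C)=0$. As $\cO(-1)$ is the only line bundle on $\bP^1$
without cohomology, this forces
\[
\cA\cong\cO_C(a+2)^{\oplus r},\qquad \cE|_C\cong\cO_C(a+1)^{\oplus s},
\]
and both twists can be read off at once. Beyond Definition \ref{df:twist} and
elementary sheaf theory, we need only the three textbook facts listed at the
end of this section.

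\begin{remark}
Restricting an exceptional \emph{bundle} to a rational curve and proving that
the result is rigid is a classical method; see \cite{Gor,KO}. For the curve $C$
this rigidity is \cite[Remark 2.3.4]{Kul}, which is applied in
\cite[Section 3]{OU}. Lemmas \ref{lm:vanishing} and \ref{lm:restriction} below
are the derived form of that method. Derived restriction to anticanonical
curves, together with the splitting of complexes on a smooth curve, is used by
Pirozhkov \cite{Pir} to study admissible subcategories. The fact that the
torsion of $\cE$ is supported on $C$, which we recover on the way, is due to
Kuleshov \cite{Kul}. What we add is the use of the vanishing between the
\emph{two} cohomology sheaves of the restriction, and the comparison of degrees
that ends the proof.
\end{remark}

\subsection*{Notations and Conventions}

All sheaves are coherent. From now on $X=\bF_2$. We denote by $K$ its canonical
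class and by $f$ the class of a fiber of the ruling, and we put $H=C+2f$. Then
$K=-2H$ and $H\cdot C=0$. For a curve $D\subset X$, the symbol $\cE|_D$ means
the underived restriction $\cE\otimes\cO_D$. Sheaves on $D$ are identified with
their direct images on $X$. The groups $\Hom$ and $\Ext$ are taken on $X$ unless
a subscript says otherwise.

We use the following standard facts.
\begin{itemize}
\item Serre duality: on a smooth projective variety $Y$ of dimension $n$ one has
$\Ext^i_Y(\alpha,\beta)\cong\Ext^{n-i}_Y(\beta,\alpha\otimes\omega_Y)^\vee$
for $\alpha,\beta\in D(Y)$ \cite[Theorem 3.12]{Huy}.
\item On a smooth projective curve, every object of the bounded derived category
is the direct sum of its shifted cohomology sheaves
\cite[Corollary 3.15]{Huy}.
\item Every coherent sheaf on $\bP^1$ is the direct sum of its torsion subsheaf
and of line bundles (Grothendieck's splitting theorem).
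\end{itemize}

\section{Proof of Theorem \ref{th:main}}

The linear system $|H|$ is base point free and maps $X$ onto a quadric cone in
$\bP^3$. The map contracts $C$ to the vertex and is an isomorphism elsewhere.
Each plane missing the vertex therefore gives a smooth conic in $|H|$.
By a \emph{test curve} we mean either one of these conics or $C$ itself. Note
that
\begin{itemize}
\item every test curve $D$ is isomorphic to $\bP^1$, and $\cO(H-D)$ is globally
generated, being $\cO$ or $\cO(2f)$;
\item infinitely many test curves pass through each point of $X\setminus C$.
\end{itemize}

\begin{lemma}\label{lm:vanishing}
If $\cE$ is an exceptional sheaf and $D$ is a test curve, then
$\Ext^2(\cE,\cE(-D))=0$.
\end{lemma}

\begin{proof}
Let $\cG$ be any sheaf. A general section of a globally generated line bundle
$\cO(N)$ vanishes at none of the finitely many associated points of $\cG$, and
so gives an injection $\cG(-N)\hookrightarrow\cG$. Since $K+D=-H-(H-D)$, we get
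injections
\[
\cE(K+D)\hookrightarrow\cE(-H)\hookrightarrow\cE .
\]
If $\Ext^2(\cE,\cE(-D))\neq0$, Serre duality provides a nonzero map
$\cE\to\cE(K+D)$. Its composite with the two injections is a nonzero
endomorphism of $\cE$, hence an automorphism. Thus the second injection is an
isomorphism, and $\cE\cong\cE(-2H)\cong\cE\otimes\omega_X$. This contradicts
$\Hom(\cE,\cE\otimes\omega_X)\cong\Ext^2(\cE,\cE)^\vee=0$.
\end{proof}

For a sheaf $\cE$ and a test curve $\iota\colon D\hookrightarrow X$,
multiplication by the equation of $D$ gives an exact sequence
\begin{equation}\label{eq:four_term}
0\to\cA_D\to\cE(-D)\to\cE\to\cE|_D\to 0,
\end{equation}
which defines a sheaf $\cA_D$ on $D$. The cone of the middle map is
$\cE\otimes^{\bL}\cO_D\cong\iota_*\bL\iota^*\cE$. Because complexes on $D$
split, it follows that
\begin{equation}\label{eq:splitting}
\bL\iota^*\cE\cong\cA_D[1]\oplus\cE|_D .
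\end{equation}

\begin{lemma}\label{lm:restriction}
If $\cE$ is an exceptional sheaf and $D$ is a test curve, then $\cA_D$ and
$\cE|_D$ are locally free on $D$ (possibly zero), and
\[
\Hom_D(\cA_D,\cE|_D)=\Ext^1_D(\cA_D,\cE|_D)=0 .
\]
\end{lemma}

\begin{proof}
Apply $\Hom(\cE,-)$ to the triangle $\cE(-D)\to\cE\to\iota_*\bL\iota^*\cE$.
By adjunction we obtain exact sequences
\[
\Ext^j(\cE,\cE)\to\Hom_D(\bL\iota^*\cE,\bL\iota^*\cE[j])
\to\Ext^{j+1}(\cE,\cE(-D)).
\]
For $j\geq1$ the left term is zero as $\cE$ is exceptional. So is the right
term, by Lemma \ref{lm:vanishing} if $j=1$ and because $\dim X=2$ if $j\ge2$.
Hence the middle term vanishes for $j\ge1$. By \eqref{eq:splitting}, it has as
direct summands
\[
\Hom_D(\cA_D,\cE|_D),\qquad \Ext^1_D(\cA_D,\cA_D),\qquad
\Ext^1_D(\cE|_D,\cE|_D)
\]
when $j=1$, and $\Ext^1_D(\cA_D,\cE|_D)$ when $j=2$. These four groups are
therefore zero.

Let $\cN$ be the torsion subsheaf of $\cA_D$ or of $\cE|_D$, regarded as
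sheaves on $D$. It is a direct summand, so
$\Hom_D(\cN,\cN)\cong\Ext^1_D(\cN,\cN)^\vee=0$. Thus $\cN=0$.
\end{proof}

\begin{lemma}\label{lm:shape}
Let $\cE$ be an exceptional sheaf which is not locally free. Then there are an
integer $a$ and positive integers $r,s$ such that
\[
\cA_C\cong\cO_C(a+2)^{\oplus r},\qquad \cE|_C\cong\cO_C(a+1)^{\oplus s}.
\]
\end{lemma}

\begin{proof}
Choose a closed point $p$ at which $\cE$ is not free, and let $D$ be any test
curve through $p$. We claim that $\cA_D\neq0$. Otherwise
$\bL\iota^*\cE\cong\cE|_D$, which is locally free on $D$ by
Lemma \ref{lm:restriction}. Then
\[
\Tor_1^{\cO_{X,p}}(\cE_p,k(p))\cong\Tor_1^{\cO_{D,p}}((\cE|_D)_p,k(p))=0,
\]
and $\cE_p$ would be free.

Thus $\cE(-D)$ contains a nonzero vector bundle on $D$, so the generic point of
$D$ is an associated point of $\cE$. This can happen for only finitely many
$D$. Hence only finitely many test curves pass through $p$, which means that
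$p\in C$. Now $\cA_C\neq0$ by the claim, and $\cE|_C\neq0$ by Nakayama's lemma,
since $\cE_p\ne0$.

Write the bundles $\cA_C$ and $\cE|_C$ as sums of line bundles. If $\cO_C(m)$
is any summand of the first and $\cO_C(n)$ is any summand of the second, then
$\cO_C(n-m)$ has no cohomology by Lemma \ref{lm:restriction}. So $m=n+1$ for
every such pair, which proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
As $\cE$ has torsion, it is not locally free. Take $a,r,s$ from
Lemma \ref{lm:shape}. Let
\[
\cS=\ker(\cE\to\cE(C))=\cA_C\otimes\cO(C)
\]
be the largest subsheaf of $\cE$ annihilated by the ideal of $C$, and put
$\cF=\cE/\cS$. Since $C^2=-2$, we have $\cS\cong\cO_C(a)^{\oplus r}$.
The image of the middle map of \eqref{eq:four_term} for $D=C$ is $\cF(-C)$, so
there are exact sequences
\begin{gather}
0\to\cS\to\cE\to\cF\to0,\label{eq:first}\\
0\to\cF(-C)\to\cE\to\cE|_C\to0.\label{eq:second}
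\end{gather}

We first identify these with the two triangles in the theorem. By adjunction,
\eqref{eq:splitting} and Lemma \ref{lm:shape}, for every integer $b$ we have
\[
\RHom(\cE,\cO_C(b))\cong
\bR\Gamma(\cO_C(b-a-2))^{\oplus r}[-1]\oplus
\bR\Gamma(\cO_C(b-a-1))^{\oplus s}.
\]
This equals $k^{\oplus s}$ for $b=a+1$, and $k^{\oplus r}[-2]$ for $b=a$.
As $\omega_X|_C$ is trivial, Serre duality turns the latter into
$\RHom(\cO_C(a),\cE)\cong k^{\oplus r}$. So both $\RHom(\cO_C(a),\cE)$ and
$\RHom(\cE,\cO_C(a+1))$ are concentrated in degree $0$.

Every map $\cO_C(a)\to\cE$ factors through $\cS\cong\cO_C(a)^{\oplus r}$, so the
evaluation map
\[
\Hom(\cO_C(a),\cE)\otimes\cO_C(a)\to\cE
\]
is an isomorphism onto $\cS$. Likewise every map $\cE\to\cO_C(a+1)$ factors
through $\cE|_C\cong\cO_C(a+1)^{\oplus s}$, so the coevaluation map
\[
\cE\to\Hom(\cE,\cO_C(a+1))^\vee\otimes\cO_C(a+1)
\]
is the restriction $\cE\to\cE|_C$ followed by an isomorphism. Hence the two
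triangles in (1) are short exact sequences, isomorphic to \eqref{eq:first} and
\eqref{eq:second} respectively. In particular the sheaf
$\cF\cong T_{\cO_C(a)}\cE$ is exceptional, because $T_{\cO_C(a)}$ is an
equivalence.

Next we show that $\cF$ is locally free. If it is not, Lemma \ref{lm:shape}
applies to $\cF$ and yields an integer $a'$, an injection
$\cO_C(a'+2)\hookrightarrow\cF(-C)$ and a surjection
$\cF\twoheadrightarrow\cO_C(a'+1)$. Combining these with \eqref{eq:second} and
\eqref{eq:first}, we get
\[
\cO_C(a'+2)\hookrightarrow\cE
\qquad\text{and}\qquad
\cE\twoheadrightarrow\cO_C(a'+1).
\]
The first map factors through $\cS\cong\cO_C(a)^{\oplus r}$, so $a'+2\leq a$.
The second factors through $\cE|_C\cong\cO_C(a+1)^{\oplus s}$, so $a\leq a'$.
This is a contradiction.

Thus $\cF$ is an exceptional vector bundle, and so is $\cF(-C)$. Since $\cS$ is
torsion and $\cE/\cS=\cF$ is torsion free, $\cS=\cT^-$ and \eqref{eq:first} is
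the sequence \eqref{eq:minus}. The sequence \eqref{eq:second} is
\eqref{eq:plus} by definition. This proves (1). It also gives $\cF^-=\cF$ and
$\cF^+\cong\cF(-C)$, which proves (2).
\end{proof}

\begin{thebibliography}{IOU21}

\bibitem[CJ18]{CJ}
P.~Cao and C.~Jiang,
\emph{Torsion exceptional sheaves on weak del Pezzo surfaces of Type A},
J. Algebra \textbf{499} (2018); arXiv:1605.01280.

\bibitem[Gor88]{Gor}
A.~L. Gorodentsev,
\emph{Exceptional bundles on surfaces with a moving anticanonical class},
Izv. Akad. Nauk SSSR Ser. Mat. \textbf{52} (1988), no.~4, 740--757.

\bibitem[Huy06]{Huy}
D.~Huybrechts,
\emph{Fourier--Mukai transforms in algebraic geometry},
Oxford University Press, Oxford, 2006.

\bibitem[IOU21]{IOU}
A.~Ishii, S.~Okawa, and H.~Uehara,
\emph{Exceptional collections on $\Sigma_2$},
arXiv:2107.03051.

\bibitem[IU05]{IU}
A.~Ishii and H.~Uehara,
\emph{Autoequivalences of derived categories on the minimal resolutions of
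$A_n$-singularities on surfaces},
J. Differential Geom. \textbf{71} (2005), no.~3, 385--435.

\bibitem[KO94]{KO}
S.~A. Kuleshov and D.~O. Orlov,
\emph{Exceptional sheaves on Del Pezzo surfaces},
Izv. Ross. Akad. Nauk Ser. Mat. \textbf{58} (1994), no.~3, 53--87.

\bibitem[Kul97]{Kul}
S.~A. Kuleshov,
\emph{Exceptional and rigid sheaves on surfaces with anticanonical class
without base components},
J. Math. Sci. \textbf{86} (1997); arXiv:alg-geom/9511016.

\bibitem[OU15]{OU}
S.~Okawa and H.~Uehara,
\emph{Exceptional sheaves on the Hirzebruch surface $\bF_2$},
Int. Math. Res. Not. IMRN (2015), no.~23; arXiv:1409.7813.

\bibitem[Pir20]{Pir}
D.~Pirozhkov,
\emph{Admissible subcategories of del Pezzo surfaces},
arXiv:2006.07643.

\bibitem[ST01]{ST}
P.~Seidel and R.~Thomas,
\emph{Braid group actions on derived categories of coherent sheaves},
Duke Math. J. \textbf{108} (2001), no.~1, 37--108.

\end{thebibliography}

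\end{document}
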